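\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem*{Corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{Example}{Example}
\newcommand\C{{\mathbb C}}
\newcommand\GLn{GL_n(\C)}
\newcommand\Fl{Fl(\C^n)}
\newcommand\N{{\mathcal N}}
\newcommand\eu[2]{\langle #1,#2\rangle}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\ext{ext}
\DeclareMathOperator\Rep{Rep}
\DeclareMathOperator\codim{codim}
\DeclareMathOperator\im{im}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\Proj{Proj}

\begin{document}
\pagestyle{plain}

\title{Base points of $\GLn$ tensor invariants:\\
Saturation holds outside codimension six}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The saturation theorem of Knutson and Tao \cite{KT} says that a general configuration of flags, if detected by a tensor invariant of some degree, is detected by one of degree one. We show that this holds for all configurations outside a subvariety of codimension six, for every $n$ and any number of factors. The constant six is optimal, already for three factors.

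The proof takes place on an arbitrary acyclic quiver. Its main tool is a two-step flag carried by each base point, which we follow to third order as the determinant defining the invariant varies.
\end{abstract}

\section{Saturation and base points}

Let $\lambda^1,\ldots,\lambda^m$ be dominant weights of $\GLn$. A flag in $\C^n$ singles out a highest weight line in each irreducible representation, so a configuration of $m$ flags gives a line in $V_{\lambda^1}\otimes\cdots\otimes V_{\lambda^m}$. We study the following question.

\begin{quotation}
For which configurations of flags is there a $\GLn$-invariant linear form that is nonzero on this line?
\end{quotation}

Put
$$R_N=(V_{N\lambda^1}^*\otimes\cdots\otimes V_{N\lambda^m}^*)^{\GLn}.$$
By Borel--Weil, $R_N$ consists of the invariant sections of the $N$th power of a line bundle on $\Fl^m$. Thus $R=\bigoplus R_N$ is a ring, and $M=\Proj R$ is the geometric invariant theory quotient. For $m=3$ the numbers $\dim R_N$ are the stretched Littlewood--Richardson coefficients.

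A configuration is {\bf semistable} if some invariant of positive degree is nonzero at it. This condition is described by linear inequalities, and is obviously necessary in our question. A {\bf base point} of $R_N$ is a semistable configuration at which all of $R_N$ vanishes. We use the same name for its image in $M$.

Knutson and Tao \cite{KT} proved that if $R_N\neq0$ for some $N>0$, then $R_1\neq0$. In the present language:

\begin{quotation}
The base points of $R_1$ have codimension at least one.
\end{quotation}

We find the best constant in this statement.

\begin{Theorem}\label{main}
For all $n$, $m$ and $\lambda^1,\ldots,\lambda^m$, the base points of $R_1$ have codimension at least $6$, both in $\Fl^m$ and in $M$. Codimension exactly $6$ occurs for a triple of weights of $GL_{10}(\C)$.

For $N\geq2$, the base points of $R_N$ have codimension at least $3N+2$.
\end{Theorem}

So saturation holds on every subvariety of $\Fl^m$ of codimension at most five: if some invariant of positive degree is not identically zero on it, then the same is true of an invariant of degree one. The theorem also has a consequence for small multiplicities.

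\begin{Corollary}
If $1\leq\dim R_1\leq5$, or if $\dim M\leq5$, then $R_1$ has no base points at all. It then defines a finite morphism from $M$ to projective space. The number $5$ cannot be increased in either hypothesis.
\end{Corollary}

Saturation was reproved using quivers by Derksen and Weyman \cite{DW1}, and using Schubert calculus by Belkale \cite{B1}. The closest work to ours concerns the first two cases of the corollary. The case $\dim R_1=1$ is Fulton's conjecture, proved in \cite{KTW} and again in \cite{B2,DW2}. The case $\dim R_1=2$ amounts to a conjecture of King, Tollu and Toumazet, proved by Ikenmeyer \cite{Ik} and, for quivers, by Sherman \cite{Sh}. The proofs of Belkale and Sherman work by excluding base points, using the smallness of $R_1$. Theorem \ref{main} makes no assumption on $R_1$, and we use neither of these two results.

A different line of work asks how large $N$ must be for the base points to disappear. See Popa \cite{Po} for vector bundles on curves, Derksen and Makam \cite{DM} for tuples of matrices, and \cite{BDF} for quivers. The answers there grow with the size of the problem. We know of no earlier determination of the least codimension in degree one.

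Here is the plan of the proof. A configuration of flags is a representation $V$ of a quiver, and each auxiliary representation $X$ of the right dimension gives an invariant, which vanishes at $V$ exactly when there is a nonzero map $X\to V$. At a base point there is such a map for every $X$. This map and an element of $\Ext(X,V)^*$ cut out a flag $W\subseteq T\subset V$. Counting these flags gives codimension three (section \ref{sec:flag}). Differentiating twice in $X$ gives two more conditions (section \ref{sec:move}). The sixth comes, in the main case, from a third derivative and the symplectic form on a cotangent bundle (section \ref{sec:trace}).

The dimension counts follow the method of Schofield \cite{S2}. Lemma \ref{verystable} is the quiver form of Laumon's theorem that a general bundle on a curve has no nonzero nilpotent Higgs field \cite{La}. The use of osculating spaces is borrowed from projective differential geometry \cite{GH}.

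\section{Quivers and determinantal invariants}

We work over $\C$, with a finite quiver $Q$ without oriented cycles. An arrow $a$ goes from $ta$ to $ha$. For a representation $X$ and a path $p$, possibly of length zero, $X_p$ is the composite along $p$. The space of representations of dimension $\alpha$ is $\Rep(\alpha)$, and $GL(\alpha)$ acts on it. ``General'' means lying in a suitable dense Zariski open set.

\subsection{Homomorphisms and extensions.}
For representations $X,V$ put
$$C^0(X,V)=\bigoplus_i\Hom(X_i,V_i),\qquad C^1(X,V)=\bigoplus_a\Hom(X_{ta},V_{ha}).$$
The map $d:C^0\to C^1$, $(df)_a=V_af_{ta}-f_{ha}X_a$, has kernel $\Hom(X,V)$ and cokernel $\Ext(X,V)$. We write $\hom$ and $\ext$ for their dimensions. The Euler form $\eu XV=\hom(X,V)-\ext(X,V)$ depends only on dimension vectors. The functor $\Ext$ is right exact in each variable. The tangent space to $\Rep(\alpha)$ at $X$ is $C^1(X,X)$.

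We write a linear form $g$ on $C^1(X,V)$ as a tuple of maps $g_a:V_{ha}\to X_{ta}$, so that $g(y)=\sum_a\tr(g_ay_a)$. Vertex subscripts are omitted when the composition determines them.

We need these standard properties of the Auslander--Reiten translate $\tau$ (see \cite{CB}). There is an isomorphism $\Ext(X,V)^*=\Hom(V,\tau X)$, natural in $V$. The kernel of the morphism corresponding to $g$ is therefore the largest subrepresentation killed by all the $g_a$, namely $\bigcap_{a,p}\ker(g_aV_p)$. If $X$ has no projective summand, then $\eu V{\tau X}=-\eu XV$. On such $X$ the functor $\tau$ acts in families and preserves $\Ext(X,X)$, so $\tau X$ is general when $X$ is.

\subsection{General representations.}
We use two results of Schofield \cite[\S3 and Theorem 5.4]{S2}.

First, let $X\in\Rep(\alpha)$ be general and let $L\subseteq X$ be any subrepresentation. Then $\Ext(L,X/L)=0$, the subrepresentations of $X$ with the same dimension vector as $L$ form a variety of dimension $\eu L{X/L}$, and every point of $\Rep(\alpha)$ has such a subrepresentation.

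Second, the minimum of $\ext$ on $\Rep(\alpha)\times\Rep(\gamma)$ is the maximum of $-\eu\alpha{\gamma''}$ over those $\gamma''$ for which every representation of dimension $\gamma$ has a quotient of dimension $\gamma''$. It is also the maximum of $-\eu{\alpha'}\gamma$ over those $\alpha'$ for which every representation of dimension $\alpha$ has a subrepresentation of dimension $\alpha'$.

\begin{Lemma}\label{schofield}
Let $X$ be general, $L\subseteq X$, and let $C$ be any representation. Then $C$ has a quotient $C''$ with $\eu X{C''}\leq\eu LC$, and a subrepresentation $C'$ with $\eu{C'}X\leq\eu C{X/L}$.
\end{Lemma}

\begin{proof}
By the first result and right exactness, $\ext\geq-\eu LC$ on all of $\Rep(\dim X)\times\Rep(\dim C)$. The second result then gives $C''$. The other statement is dual.
\end{proof}

A {\bf Higgs field} on $X$ is an element $\theta$ of $\Ext(X,X)^*$.

\begin{Lemma}\label{verystable}
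Let $\theta$ be a Higgs field on a general $X$. If $\theta_{a'}X_p\theta_a=0$ for all arrows $a,a'$ and paths $p$, then $\theta=0$.
\end{Lemma}

\begin{proof}
Let $L$ be the subrepresentation generated by the images of the $\theta_a$. These maps take values in $L$ and kill $L$. So $\theta$ vanishes on the elements of $C^1(X,X)$ that preserve $L$, and descends to $\Ext(L,X/L)=0$.
\end{proof}

\subsection{Stability.}
Fix $\alpha,\beta$ with $\eu\alpha\beta=0$. Call $V\in\Rep(\beta)$ {\bf semistable} if $\eu\alpha{V''}\geq0$ for all quotients $V''$. Call it {\bf stable} if the inequality is strict for $V''\neq0,V$. By King \cite{Ki}, $V$ is semistable exactly when some semi-invariant of weight $N\eu\alpha\cdot$, with $N>0$, is nonzero at $V$. The projective spectrum of these semi-invariants parametrizes direct sums of stable representations.

For $X\in\Rep(N\alpha)$, the function $V\mapsto\det d$ is such a semi-invariant \cite{S1}. It vanishes exactly when $\Hom(X,V)\neq0$.

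\begin{Example}\label{flags}
Let $Q$ be the star with $m$ arms $1\to2\to\cdots\to n-1\to\bullet$. Let $\beta$ take the value $k$ at the $k$th vertex of each arm, and $n$ at the center. Assume that the entries of all the $\lambda^j$ sum to zero, since otherwise there are no semistable configurations. Let $\alpha$ take the value $\lambda^j_1-\lambda^j_{k+1}$ at the $k$th vertex of arm $j$, and $\sum_j\lambda^j_1\geq0$ at the center. Then $\eu\alpha\beta=0$.

The representations with injective arrows form an open set whose complement has codimension at least two, and this set maps smoothly onto $\Fl^m$. The semi-invariants of weight $N\eu\alpha\cdot$ are exactly $R_N$; compare \cite{DW1}.
\end{Example}

The result we are really after is the following.

\begin{Theorem}\label{quiver}
Let $Z\subseteq\Rep(\beta)$ be an irreducible, locally closed, $GL(\beta)$-invariant set of stable representations. Let $h$ be the minimum of $\hom(X,V)$ on $\Rep(\alpha)\times Z$. If $h\geq1$, then
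$$\codim Z\geq\max(6,\,3h+2).$$
\end{Theorem}

In proving it we may assume that a general $X\in\Rep(\alpha)$ has no projective summand. Indeed, write $X=P\oplus X_0$ with $P$ a maximal projective summand. Lemma \ref{schofield} and semistability give $\eu{X_0}V\geq0$, so $\hom(P,V)=\eu PV=0$. Replacing $\alpha$ by $\dim X_0$ then changes neither $h$ nor stability. We make this assumption through the end of the proof of theorem \ref{quiver}.

\section{The flag attached to a base point}\label{sec:flag}

In this section $\delta$ is any dimension vector. For integers $e,e_0$ define
$$J_X(e,e_0)=\{U\in\Rep(\delta):\ \ext(X,U)\geq e,\ \ \eu\alpha{U''}\geq-e_0\text{ for all quotients }U''\}.$$
The first condition is closed and the second is open.

\begin{Lemma}\label{jump}
For general $X\in\Rep(\alpha)$, the set $J_X(e,e_0)$ has codimension at least $e-e_0$.
\end{Lemma}

\begin{proof}
Take a general $U$ in a component $J$, and a general $u\in\Hom(X,U)$, with kernel $K$ and cokernel $C$. Such pairs $(U,u)$ form a family of dimension $\dim J+\hom(X,U)$.

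We can build every pair of this rank by choosing $K$, then injective linear maps $(X/K)_i\to\C^{\delta_i}$, then arrows extending those of $X/K$. The number of parameters is
$$\eu K{X/K}+\eu{X/K}U+\dim\Rep(\delta)=\dim\Rep(\delta)+\eu XU-\eu KC.$$
Hence $\codim J\geq\ext(X,U)+\eu KC$. By lemma \ref{schofield}, $\eu KC\geq-e_0$.
\end{proof}

Now let $Z\subseteq\Rep(\delta)$ be irreducible, locally closed and invariant. Fix a general $X$. Shrink $Z$ so that it is smooth and so that $\hom$ takes its minimum value near $\{X\}\times Z$ in $\Rep(\alpha)\times Z$.

\begin{Lemma}\label{first}
Let $V\in Z$, $f\in\Hom(X,V)$ and $g\in\Ext(X,V)^*$. Then $g_af=0$ for all $a$; that is, the composite $X\to V\to\tau X$ is zero. Moreover the linear form $\omega=(fg_a)_a$ on $C^1(V,V)$ vanishes on the tangent space $T_VZ$.
\end{Lemma}

\begin{proof}
Since $d$ has locally constant rank, $f$ extends to a local section of its kernel. Differentiate $df=0$ in a direction $(\xi,v)\in C^1(X,X)\times T_VZ$. We find that $vf-f\xi$ is in the image of $d$. So $g(f\xi)=0$ and $g(vf)=0$.
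\end{proof}

It will be useful to take $f$ and $g$ from different test representations. So let $X'$ be either $X$ itself or a second general point, and suppose that
$$g\circ f=0\qquad\text{for all }V\in Z,\ f\in\Hom(X',V),\ g\in\Hom(V,\tau X).$$
The triples $(V,f,g)$ form a vector bundle over $Z$. Let $\widetilde Z$ be a dense invariant open subset of it on which $f$ and $g$ have constant rank. At a point of $\widetilde Z$ put
$$K=\ker f,\qquad W=\im f\ \subseteq\ T=\ker g,\qquad U=T/W,\qquad Y=V/T\subseteq\tau X.$$

For fixed $K\subseteq X'$ and $Y\subseteq\tau X$, let $E$ be the affine space of block triangular representations
$$\begin{pmatrix}W&*&*\\0&U&*\\0&0&Y\end{pmatrix}$$
with $W=X'/K$ and $Y$ given, and with $U$ and the starred blocks arbitrary. Each comes with an evident $f$ and $g$. Let $E^\circ\subseteq E$ consist of those that lie in $\widetilde Z$.

\begin{Lemma}\label{count}
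Suppose $E^\circ$ has codimension at least $\epsilon$ in $E$ for all $(K,Y)$. Then for $(V,f,g)\in\widetilde Z$ there are subrepresentations $W\subseteq T_1\subseteq T$ and $T_2\subseteq T$ with
$$\codim Z\ \geq\ 2\ext(X,V)+\eu\alpha{V/T_1}+\eu\alpha{V/T_2}+\epsilon.$$
\end{Lemma}

\begin{proof}
We have $\dim\widetilde Z=\dim Z+2\ext(X,V)+\eu\alpha V$. Since $X'$ and $\tau X$ are general, the pairs $(K,Y)$ depend on $\eu KW+\eu Y{\tau X/Y}$ parameters.

The fiber of $\widetilde Z$ over $(K,Y)$ is $GL(\delta)\times_PE^\circ$, where $P$ is the group of block triangular matrices that are the identity on the blocks $W$ and $Y$. Here
$$\dim E-\dim P=-\eu UU-\eu UW-\eu YW-\eu YU.$$
Using $\dim\Rep(\delta)=\dim GL(\delta)-\eu VV$ and $\eu Y{\tau X}=-\eu\alpha Y$, we get
\begin{align*}
\codim Z&\geq 2\ext(X,V)+\epsilon+\eu\alpha V-\eu WV-\eu KW-\eu UY+\eu\alpha Y\\
&=2\ext(X,V)+\epsilon+\big(\eu KU+\eu\alpha Y\big)+\big(\eu\alpha Y-\eu TY\big).
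\end{align*}

Lemma \ref{schofield}, applied to $K\subseteq X'$, gives a quotient $T/T_1$ of $U$ with $\eu KU\geq\eu\alpha{T/T_1}$. So the first bracket is at least $\eu\alpha{V/T_1}$.

The second bracket equals $\eu\alpha V+\eu T{\tau X/Y}$. The same lemma, applied to $Y\subseteq\tau X$, gives $T_2\subseteq T$ with $\eu T{\tau X/Y}\geq\eu{T_2}{\tau X}=-\eu\alpha{T_2}$.
\end{proof}

In the situation of theorem \ref{quiver} we have $\ext(X,V)=h$, and $f,g$ are nonzero. Thus $0\neq T_1\neq V$, and stability gives
\begin{equation}\label{basic}
\codim Z\geq2h+1+\epsilon.
\end{equation}
Put $s=\eu\alpha Y\geq1$. Applying stability to all subrepresentations between $W$ and $T$ also gives
\begin{equation}\label{quot}
\eu\alpha{U''}\geq1-s\qquad\text{for every quotient }U''\text{ of }U.
\end{equation}

\section{Moving the test representation}\label{sec:move}

Let $Z$ be as in theorem \ref{quiver}, and take $X'=X$. Fix a general $(V,f,g)$, and extend $f,g$ analytically to $f(X_1)\in\Hom(X_1,V)$ and $g(X_1)\in\Ext(X_1,V)^*$ for $X_1$ near $X$. This gives linear forms $\omega(X_1)$ as in lemma \ref{first}. Let $\N$ be their span. It contains all derivatives of $\omega$ and annihilates $T_VZ$, so
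\begin{equation}\label{span}
\codim Z\geq\dim\N.
\end{equation}

For $\xi\in C^1(X,X)$, write a dot for the derivative $\partial_\xi$ at $X$. Then $d\dot f=f\xi$. Define $\theta_\xi$ by
$$(\theta_\xi)_a=g_a\dot f=-\dot g_af,$$
the two expressions agreeing because $g_af$ vanishes identically. Write $\theta=\theta_\xi$. From $V_pf=fX_p$ and its derivative we obtain
\begin{equation}\label{rules}
g_aV_pf=0,\qquad g_aV_p\dot f=\theta_aX_p,\qquad \dot g_aV_pf=-\theta_aX_p.
\end{equation}
The $\theta_\xi$ form a vector space $\Phi_X$. Let $r$ be its dimension.

\begin{Lemma}\label{higgs}
Each $\theta_\xi$ is a Higgs field on $X$, and $\theta_\xi(\xi)=0$. In particular $r$ is even. Moreover
$$\ext(X,U)=h+s-r.$$
\end{Lemma}

\begin{proof}
For $u\in C^0(X,X)$ we have $\dot f\,du=d(\dot fu)-f\xi u$, and $g$ kills both terms. So $\theta_\xi$ is a Higgs field. The second derivative of $df=0$ along the line $X+t\xi$ reads $d\ddot f=2\dot f\xi$, so $\theta_\xi(\xi)=g(\dot f\xi)=0$. Thus $r$ is the rank of an alternating form.

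By lemma \ref{first}, $\Hom(X,T)=\Hom(X,V)$, so $\ext(X,T)=h+s$. By (\ref{rules}), $\theta_\xi=0$ exactly when $\dot f$ takes values in $T$. This happens exactly when $f\xi$ is zero in $\Ext(X,T)$. As $f\xi$ runs over all of $C^1(X,W)$, the number $r$ is the rank of $\Ext(X,W)\to\Ext(X,T)$. The cokernel of that map is $\Ext(X,U)$.
\end{proof}

Call $v\in C^1(V,V)$ a {\bf corner} if it kills $T$ and takes values in $W$. These are the directions in $E$ given by the upper right block. A linear form $\nu$ vanishes on all corners exactly when every $\nu_a$ maps $W$ into $T$.

\begin{Lemma}\label{corner}
The forms $\omega$ and $\partial_\xi\omega$ vanish on corners. The restriction of $\partial_\xi^2\omega$ to the corners is a homogeneous quadratic function $q(\theta_\xi)$ on $\Phi_X$, and $q(\theta)=0$ only for $\theta=0$. Hence the restriction of $\N$ to the corners has dimension at least $r$.
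\end{Lemma}

\begin{proof}
A corner $v$ kills the image of $f$, and $g$ kills the image of $v$. So $\omega(v)=\partial_\xi\omega(v)=0$ and $\partial_\xi^2\omega(v)=2\dot g(v\dot f)$. This last expression involves only $\dot g|_W$ and $\dot f$ modulo $T$. By (\ref{rules}) both are determined linearly by $\theta=\theta_\xi$.

If $q(\theta)=0$, then $\dot f\dot g_a$ maps $W$ into $T$. So
$$0=g_{a'}V_p\dot f\dot g_af=-\theta_{a'}X_p\theta_a,$$
and $\theta=0$ by lemma \ref{verystable}. Finally, fewer than $r$ quadratic forms in $r$ variables always have a nontrivial common zero.
\end{proof}

When $h=1$ and $r=0$ we have to look further from $X$. Put
$$B(X_1,X_2)=\big(g_a(X_1)f(X_2)\big)_a\in\Ext(X_1,X_2)^*.$$
This vanishes on the diagonal.

\begin{Lemma}\label{higher}
Suppose $h=1$ and $B$ is not identically zero. Then the restriction of $\N$ to the corners is nonzero.
\end{Lemma}

\begin{proof}
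Let $j$ be the order of vanishing of $B$ along the diagonal. As $X$ is general, there is a line $X_t=X+t\xi$ with
$$B(X,X_t)=t^j\theta+O(t^{j+1}),\qquad B(X_t,X)=(-t)^j\theta+O(t^{j+1}),$$
where $\theta\neq0$. Passing to the limit shows that $\theta$ is a Higgs field on $X$.

If all $\omega(X_t)$ vanished on the corners, we would have
$$0=g_{a'}V_p\,\omega(X_t)_a\,f=B(X,X_t)_{a'}\,(X_t)_p\,B(X_t,X)_a.$$
The coefficient of $t^{2j}$ would give $\theta_{a'}X_p\theta_a=0$, contrary to lemma \ref{verystable}.
\end{proof}

\section{Traces, and the sixth condition}\label{sec:trace}

A pair $(X,\theta)$ is a representation of the doubled quiver, with $\theta_a$ on the reverse of $a$. Call a closed path in the doubled quiver {\bf even} if it uses a positive even number of reversed arrows. The trace along it is an {\bf even trace}.

The following lemma says that the symplectic form on pairs $(X,\theta)$ sees only traces.

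\begin{Lemma}\label{liouville}
Let $S$ be an irreducible variety of pairs $(X,\theta)$, with $\theta$ a Higgs field on $X$. Let $\Lambda=\sum_a\tr(\theta_a\,\mathrm dX_a)$ be the tautological one-form on $S$. At a general point of $S$, any tangent vector killed by the differentials of all even traces lies in the kernel of the two-form $\mathrm d\Lambda$.
\end{Lemma}

\begin{proof}
Traces along closed paths determine the semisimplification of a representation \cite{LP}. The even traces determine all the traces of $(X,\theta)\oplus(X,-\theta)$. They therefore determine the semisimplification of $(X,\theta)$ up to finitely many choices.

Near a general point of $S$, choose a composition series of $(X,\theta)$ varying analytically. Its factors define a map $\pi$ to a product of moduli spaces of simple representations of the doubled quiver. These moduli spaces are smooth, and their quotient maps have local analytic sections. Near a general point the even traces define a map of constant rank, and $\pi$ is locally constant on its fibers. So it suffices to show that $\Lambda$ is pulled back along $\pi$.

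A change of basis $k$ that varies with the point of $S$ alters $\Lambda$ by the value of $\theta$ on the coboundary of $k^{-1}\mathrm dk$, up to sign. This is zero since $\theta$ is a Higgs field. So we may make $(X,\theta)$ block triangular, and then $\Lambda$ is the sum of the corresponding forms for the diagonal blocks. Each block is again a representation with a Higgs field. A further change of basis makes it a function of its point in moduli, as required.
\end{proof}

\begin{Proposition}\label{six}
In the setting of section \ref{sec:move}, if $h=1$ and $r\geq2$, then $\dim\N\geq6$.
\end{Proposition}

\begin{proof}
Let $\N_1\subseteq\N$ be spanned by $\omega$ and the $\partial_\xi\omega$, all taken at $X$. By (\ref{rules}),
$$g_{a'}V_p\,\omega_a\,\dot f=0,\qquad g_{a'}V_p\,(\partial_\xi\omega)_a\,\dot f=\theta_{a'}X_p\theta_a\qquad(\theta=\theta_\xi).$$
So by lemma \ref{verystable}, a relation $c\,\omega+\partial_\xi\omega=0$ forces $\theta_\xi=0$. In particular $\omega$ is not identically zero, so it is nonzero at the general point $X$, and $\dim\N_1\geq r+1$. By lemma \ref{corner}, $\dim\N/\N_1\geq r$.

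Suppose $\dim\N\leq5$. Then $r=2$, the quotient $\N/\N_1$ has dimension two, and it is identified with the restriction of $\N$ to the corners. We derive a contradiction in three steps.

{\em An arc whose third derivative is tangent.}
The map $q:\Phi_X\to\N/\N_1$ is a quadratic map between planes with no nontrivial zero. So it is finite, and its differential at a general point is invertible. Take $\xi$ general. Along the arc $X(t)=X+t\xi+\frac12t^2\zeta$ we have
$$\omega'''(0)=\partial_\xi^3\omega+3\,\partial_\xi\partial_\zeta\omega,$$
and the class of $\partial_\xi\partial_\zeta\omega$ in $\N/\N_1$ is half the derivative of $q$ at $\theta_\xi$ in the direction $\theta_\zeta$. We can therefore choose $\zeta$ so that $\omega'''(0)\in\N_1$.

By (\ref{rules}), $\omega_{a'}V_p\,\omega_a=0$ identically in $X$. Differentiating once shows that $\nu_{a'}V_p\,\omega_a+\omega_{a'}V_p\,\nu_a=0$ for all $\nu\in\N_1$, and so for $\nu=\omega'''(0)$. Differentiating three times along the arc then leaves
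\begin{equation}\label{stationary}
\frac{\mathrm d}{\mathrm dt}\Big|_{t=0}\ \omega'(t)_{a'}\,V_p\,\omega'(t)_a=0\qquad\text{for all }a,a',p.
\end{equation}

{\em The even traces are stationary.}
Put $\theta(t)_a=g_a(t)f'(t)$, so that $\theta(t)\in\Phi_{X(t)}$ and $\theta(0)=\theta_\xi$. At every $t$, (\ref{rules}) gives
$$\omega'_a=\begin{pmatrix}f'&f\end{pmatrix}\begin{pmatrix}g_a\\g'_a\end{pmatrix},\qquad
\begin{pmatrix}g_a\\g'_a\end{pmatrix}V_p\begin{pmatrix}f'&f\end{pmatrix}=\begin{pmatrix}\theta_aX_p&0\\ *&-\theta_aX_p\end{pmatrix}.$$
By cyclicity of the trace, each even trace of $(V,\omega'(t))$ is twice the same even trace of $(X(t),\theta(t))$. Group the reversed arrows of an even path in consecutive pairs. By (\ref{stationary}), the trace along it has derivative zero at $t=0$.

{\em The contradiction.}
Since $h=1$, the plane $\Phi_X$ does not depend on the choice of $f$ and $g$. These planes form a vector bundle $S$ over an open subset of $\Rep(\alpha)$, and $(X,\theta_\xi)$ is a general point of $S$. By lemma \ref{liouville}, the velocity of $(X(t),\theta(t))$ at $t=0$ is in the kernel of $\mathrm d\Lambda$.

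Pair this velocity with the vertical tangent vector $\theta_\eta\in\Phi_X$. The result is $\pm\theta_\eta(\xi)=\mp\theta_\xi(\eta)$, by lemma \ref{higgs}. Since this vanishes for every $\eta$, we get $\theta_\xi=0$. But $\xi$ is general and $r=2$.
\end{proof}

\section{Proof of the codimension bound}

We first treat stable representations of a quiver, then deduce the statement about flags.

\begin{proof}[Proof of theorem \ref{quiver}]
Take $X'=X$, and choose $\widetilde Z$ so small that $r$ is constant on it and section \ref{sec:move} applies at each of its points. Consider the projection of $E^\circ$ to the block $U$.

By lemma \ref{higgs} and (\ref{quot}), its image lies in $J_X(h+s-r,\,s-1)$. By lemma \ref{jump} the image has codimension at least $h+1-r$. The tangent space to a fiber is annihilated by $\N$. So by lemma \ref{corner}, each fiber has codimension at least $r$ in the space of starred blocks. We may therefore take $\epsilon=h+1$ in (\ref{basic}), and
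$$\codim Z\geq3h+2.$$

It remains to reach $6$ when $h=1$. As $r$ is even, there are three cases, according to the behavior of a general $V\in Z$.

{\em Case 1: $r\geq2$.} Apply proposition \ref{six} and (\ref{span}).

{\em Case 2: $r=0$ and $B\not\equiv0$.} The image of $E^\circ$ has codimension at least $2$. By lemma \ref{higher} the fibers have codimension at least $1$. So (\ref{basic}) holds with $\epsilon=3$.

{\em Case 3: $B\equiv0$.} Now we can use lemma \ref{count} with independent general $X$ and $X'$. So $W$ is the image of $f=f(X')$ and $T$ is the kernel of $g=g(X)$. By assumption $f(X_1)$ takes values in $T$, and $g(X_1)$ kills $W$, for every general $X_1$. In particular $\hom(X_1,T)=1$ and $\ext(X_1,T)=s+1$. We claim that
$$\ext(X',U)=\ext(X,U)=s+1.$$
We must show that $\Ext(X_1,W)\to\Ext(X_1,T)$ is zero for $X_1=X'$ and for $X_1=X$.

An element of $C^1(X',W)$ has the form $f\xi=d\dot f$, and $\dot f$ takes values in $T$. This settles $X_1=X'$.

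If $y\in C^1(X,W)$, then $g(y)=0$, so $y=du$ for some $u\in C^0(X,V)$. Differentiate the identity $g\circ d=0$ in a direction $\xi$. This gives $g(u\xi)=\dot g(du)=\dot g(y)=0$, because $\dot g$ kills $W$. Hence $g_au=0$ for all $a$. Modulo $T$, the map $u$ is a homomorphism $X\to Y$. Its image is a subrepresentation of $Y$ killed by all the $g_a$, so is zero. Thus $u\in C^0(X,T)$, which settles $X_1=X$.

Write $J_X$ for $J_X(s+1,s-1)$. By the claim and (\ref{quot}), the image of $E^\circ$ lies in $J_X\cap J_{X'}$. By lemma \ref{jump}, $J_X$ has codimension at least $2$.

Suppose a component $J$ of $J_X$ is contained in $J_{X_1}$ for every $X_1$. Apply lemma \ref{count} to $J$ itself, with a single new general test representation and $\epsilon=0$. This gives
$$\codim J\geq2(s+1)-2(s-1)=4.$$
So no component of codimension $2$ is contained in every $J_{X_1}$. As $X'$ is general, none is contained in $J_{X'}$. Therefore $J_X\cap J_{X'}$ has codimension at least $3$, and again (\ref{basic}) holds with $\epsilon=3$.
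\end{proof}

\begin{proof}[Proof of the lower bounds in theorem \ref{main}]
By example \ref{flags} it suffices to work on a quiver. Put $k_1=6$, and $k_N=3N+2$ for $N\geq2$. Call a semistable representation $V$, of any dimension, {\bf bad} if $\Hom(X,V)\neq0$ for all $X\in\Rep(N\alpha)$. Every base point of $R_N$ is bad.

For fixed $V$ and $X\in\Rep(N\alpha)$, the matrix of $d$ has the form $A_0\otimes I_N+\sum_jA_j\otimes x_j$. Here the $A_j$ are fixed and the $x_j$ are arbitrary $N\times N$ matrices. The regularity lemma of \cite{IQS} says that the general rank of such a matrix is divisible by $N$. So if $V$ is bad, then $\hom(X,V)\geq N$ for all $X$. By theorem \ref{quiver} applied to $N\alpha$, the bad stable representations of any given dimension have codimension at least $k_N$. The same then holds in the moduli space of stable representations.

A semistable $V$ has a filtration with stable factors, and $\det d$ is the product of the determinants for these factors, up to a nonzero constant. So $V$ is bad exactly when one of its factors is bad.

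Stratify $M$ by the dimension vectors and multiplicities of the nonisomorphic factors. Each stratum is the image, under a quasi-finite map, of an open subset of a product of moduli spaces of stable representations. The bad points thus have codimension at least $k_N$ in each stratum, and so in $M$.

By Luna's slice theorem \cite{Lu}, the fibers of the quotient map over any one stratum all have the same dimension. So the bad points have codimension at least $k_N$ in the preimage of each stratum. The same follows in $\Rep(\beta)$, and hence in $\Fl^m$.
\end{proof}

We now show that six is attained.

\begin{Example}\label{five}
Five lines in $\mathbb P^4$. Take $n=m=5$, with $\lambda^1=\cdots=\lambda^4=(1,1,0,0,0)$ and $\lambda^5=(-1,-1,-2,-2,-2)$. In terms of Schur functions, $\dim R_N$ is the coefficient of $s_{(2N)^5}$ in $s_{(N,N)}^5$.

For $N=1$, transposing the partitions identifies this with the multiplicity of the trivial representation of $SL_2$ in $(\mathrm{Sym}^2\C^2)^{\otimes5}$. That multiplicity is $6$.

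The quotient $M$ parametrizes five $2$-planes in $\C^5$ with equal weights. On the five-subspace quiver, their dimension vector $\beta=(5;2,2,2,2,2)$ has $\eu\beta\beta=-5$ and lies in Kac's fundamental region. So it is a Schur root \cite{Ka}. Our weight is a positive multiple of $\eu\beta\cdot-\eu\cdot\beta$, and for that weight a general representation of a Schur root is stable \cite[Theorem 6.1]{S2}. Hence $\dim M=1-\eu\beta\beta=6$.

Six sections of an ample bundle on a projective sixfold have a common zero. So $R_1$ has base points. They are cut out by six equations, so have codimension exactly $6$.
\end{Example}

\begin{Example}\label{ten}
The same numbers with three factors. For $GL_{10}(\C)$ take
$$\lambda=(4,4,3,3,2,2,1,1,0,0),\quad\mu=(2^5,0^5),\quad\nu=(5,5,4,4,3,3,2,2,1,1),$$
and use the triple $(\lambda,\mu,\nu^*)$. The skew shape $N\nu/N\lambda$ consists of five $2\times N$ rectangles, no two sharing a row or column. Its skew Schur function is therefore $s_{(N,N)}^5$, and $\dim R_N=c^{N\nu}_{N\lambda,N\mu}$ is the same as in example \ref{five}. Again $\dim R_1=\dim M=6$, and the base points have codimension exactly $6$. This completes the proof of theorem \ref{main}.
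\end{Example}

\begin{proof}[Proof of the corollary]
Each component of the set of base points has codimension at most $\dim R_1$ and at most $\dim M$. So under either hypothesis theorem \ref{main} shows that there are none. A base point free system of sections of an ample bundle defines a finite morphism. Example \ref{ten} shows that $5$ cannot be replaced by $6$.
\end{proof}

\section{Higher degrees and other groups}

Theorem \ref{main} is optimal in degree one. We do not claim that the bound $3N+2$ is optimal for $N\geq2$, and we do not know the least codimension in those degrees.

We also prove nothing about groups of other types. Kapovich and Millson \cite{KM} conjectured that saturation holds for all simply laced groups, when the weights sum to an element of the root lattice. A proof for the even spin groups has recently appeared in the preprint \cite{OAI}. Wherever saturation holds, it is natural to ask for the least codimension of the base points. Our argument depends on the determinants attached to a quiver, and does not answer that question.

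\end{document}
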